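# A short proof that $M(\mathbb Z_m,1)$ is an absolute extensor in mod $m$ dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dydak and Levin proved that the Moore space $M(\mathbb Z_m,1)$ is an absolute extensor for finite-dimensional metrizable spaces of mod $m$ cohomological dimension at most one. We give a short elementary proof. Its main tool is an explicit map $M(\mathbb Z_{r^2},1)\to M(\mathbb Z_r,1)$ that is the identity on the circle and is null-homotopic on universal covers.

## 1. Introduction

Let $D\subset\mathbb C$ be the closed unit disc and let $S=\partial D$. For $r\ge2$, let $M_r=M(\mathbb Z_r,1)$ be the space obtained by attaching $D$ to $S$ by the map $z\mapsto z^r$. Maps are continuous, and cohomology is Čech cohomology. The condition $\dim_{\mathbb Z_m}X\le1$ means that $H^2(X,A;\mathbb Z_m)=0$ for every closed $A\subset X$.

**Theorem** (Dydak–Levin [7]). *Let $m\ge 2$, and let $X$ be a finite-dimensional metrizable space with $\dim_{\mathbb Z_m}X\le 1$. Then every map from a closed subset of $X$ to $M_m$ extends over $X$.*

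**Previous results.** The analogous statement for simply connected Moore spaces follows from the extension theorem of Dranishnikov [3], which Dydak [4] generalized from compacta to metrizable spaces. Cencelj and Dranishnikov [1] treated nilpotent targets, but $M_m$ is not nilpotent. Dydak and Levin settled the case $M_2=\mathbb RP^2$, first for compacta of dimension at most three [5] and then in general [6]. They proved the theorem for all $m$ in [7], where they report that Nagórko independently obtained the case $\dim X\le3$.

The proof in [7] is the only earlier proof of the full theorem that I know. It extends the given map to a map into an infinite lens space, and then pushes the extension down one skeleton at a time. This requires one surgery for odd skeleta and another for even skeleta, each with its own equivariant obstruction computation. Dimension three requires an iterated surgery and a third kind of surgery. The argument also uses the Dranishnikov–Dydak theorem and fibrewise extension results from [6].

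**What is new.** The contribution of this paper is the proof. It uses no lens spaces, no surgery, and no result from [1] or [3]–[7]. Beyond a first course in algebraic topology, it needs only Tietze's theorem and the three textbook facts in Section 2. It has three steps.

1. We write down a map $M_{r^2}\to M_r$ that is the identity on $S$ and is null-homotopic on universal covers. After composition with $\dim X+1$ such maps, every map defined on a closed subset of $X$ becomes extendable.
2. A polar decomposition then extends every map that lifts to the universal cover of $M_m$.
3. Cutting $X$ into two pieces reduces an arbitrary map to these two cases.

**Ideas taken from elsewhere.** Treating circle-valued maps first and then exploiting the rotations of $M_m$ is an idea of Dydak and Levin ([5], and [7, Proposition 7.4]). Step 2 turns it into a formula. Extending an equivariant map over one trivializing set at a time is a standard device from the theory of the Schwarz genus [11]. Step 1 was suggested by a phenomenon in Borsuk–Ulam theory: enlarging a cyclic group can allow equivariant maps to lower dimension. See [2] and the work of Stolz, Meyer and Bartsch cited there.

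## 2. Notation and standard facts

Fix $m$ and $X$ as in the theorem, and fix $n\ge 0$ with $\dim X\le n$. A *partial map* is a map defined on a closed subset of $X$. It *extends* if it extends to a map on $X$ with the same target. Let $C_r\cong\mathbb Z_r$ be the group of $r$-th roots of unity.

**(F1)** *A partial map to a finite CW complex extends if it is homotopic to one that extends. In particular, it extends if it is null-homotopic.*

This is Borsuk's homotopy extension theorem [10, Chapter IV].

**(F2)** *If $q$ is a power of $m$ and $A\subset X$ is closed, then every principal $C_q$-bundle over $A$ is isomorphic to the restriction of one over $X$.*

Indeed, the coefficient sequences $0\to\mathbb Z_m\to\mathbb Z_{m^{k+1}}\to\mathbb Z_{m^k}\to0$ give $H^2(X,A;\mathbb Z_q)=0$ by induction. Hence $H^1(X;\mathbb Z_q)\to H^1(A;\mathbb Z_q)$ is onto. These groups classify principal $C_q$-bundles through their transition functions [9, §3].

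**(F3)** *For every principal bundle over $X$, there are closed sets $B_0,\dots,B_n$ covering $X$ over each of which the bundle is trivial.*

Indeed, by Ostrand's theorem [8, Theorem 3.2.4], every open cover of $X$ is refined by an open cover made of $n+1$ families of pairwise disjoint sets. Apply this to a trivializing cover. The bundle is trivial over the union of each family, and these $n+1$ open sets can be shrunk to a closed cover.

**The universal cover of $M_r$.** Let $\chi_r\colon D\to M_r$ be the characteristic map. Thus $\chi_r(z)=z^r\in S\subset M_r$ when $|z|=1$. Let $E_r$ consist of $r$ discs glued along their boundaries:

$$E_r=(D\times C_r)/\!\sim,\qquad (z,a)\sim(z,a')\ \text{ when } |z|=1 .$$

We write $[z,a]$ for its points, and simply $[z]$ for points of the common boundary circle $E_r^1$. The group $C_r$ acts freely on $E_r$ by

$$b\cdot[z,a]=[bz,\,b^{-1}a],$$

and the quotient map is

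$$p_r\colon E_r\to M_r,\qquad p_r[z,a]=\chi_r(az).$$

Collapsing one disc shows that $E_r$ is homotopy equivalent to a wedge of $r-1$ two-spheres. In particular, $p_r$ is the universal covering.

## 3. Maps that come from a larger Moore space

**Lemma 1.** *For every $r\ge2$ there is a null-homotopic map $\psi\colon E_{r^2}\to E_r$ such that*

$$\psi(b\cdot x)=b^r\cdot\psi(x)\qquad(b\in C_{r^2},\ x\in E_{r^2}),$$

*and such that the induced map $\varphi\colon M_{r^2}\to M_r$ is the identity on $S$.*

The null-homotopy is not required to be equivariant.

*Proof.* The group $H_2(E_r,E_r^1)$ is free abelian on the classes $e_a$, $a\in C_r$, of the discs, each oriented like $D$. All these discs have the same boundary, so $H_2(E_r)$ is the subgroup generated by the differences $e_a-e_{a'}$. The group $C_r$ permutes the $e_a$, so it fixes their sum $\sigma=\sum_a e_a$. We will send every disc of $E_{r^2}$ to $\sigma$.

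There is a map $\delta\colon(D,S)\to(E_r,E_r^1)$ that represents $\sigma$ and satisfies $\delta(z)=[z^r]$ on $S$. To obtain it, cut $D$ into $r$ sectors and spread each sector over a different disc. Explicitly, for $0\le t\le1$ and $j=0,\dots,r-1$, put

$$\delta(te^{i\theta})=\big[\,1-t+te^{ir\theta},\ e^{2\pi ij/r}\,\big],\qquad \frac{2\pi j}{r}\le\theta\le\frac{2\pi (j+1)}{r}.$$

The radii between the sectors go to the point $[1]$. Each open sector goes onto its open disc by an orientation-preserving homeomorphism.

Now define

$$\psi[z,a]=a^{-r}\cdot\delta(az)\qquad(z\in D,\ a\in C_{r^2}).$$

For $|z|=1$ the right side equals $[z^r]$, whatever $a$ is. Hence $\psi$ is well defined. It is equivariant, since

$$\psi[bz,b^{-1}a]=b^ra^{-r}\cdot\delta(az)=b^r\cdot\psi[z,a].$$

For $|z|=1$ the induced map satisfies $\varphi(z^{r^2})=p_r[z^r]=z^{r^2}$, so it is the identity on $S$.

The map $z\mapsto\delta(az)$ also represents $\sigma$. Therefore $\psi_*e_a=a^{-r}\cdot\sigma=\sigma$ for every $a\in C_{r^2}$. Thus $\psi_*$ kills all differences $e_a-e_{a'}$, and so it vanishes on $H_2(E_{r^2})$. By the Hurewicz theorem it vanishes on $\pi_2$. Since $E_{r^2}$ is homotopy equivalent to a wedge of two-spheres, $\psi$ is null-homotopic. ∎

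**Proposition 2.** *Let $r\ge 2$ be a power of $m$.*

*(a) There are a power $q$ of $m$ and a map $\Phi\colon M_q\to M_r$, equal to the identity on $S$, such that $\Phi f$ extends for every partial map $f\colon A\to M_q$.*

*(b) Every partial map to $M_r$ with values in $S$ extends to a map $X\to M_r$.*

*Proof.* Part (b) follows from (a), because $\Phi f=f$ when $f$ takes values in $S$.

For (a), put $q_{n+1}=r$ and $q_i=q_{i+1}^2$ for $i=n,\dots,0$, and let $q=q_0$. Lemma 1 gives null-homotopic maps

$$E_q=E_{q_0}\xrightarrow{\ \psi_0\ }E_{q_1}\xrightarrow{\ \psi_1\ }\cdots\xrightarrow{\ \psi_n\ }E_{q_{n+1}}=E_r .$$

They are $C_q$-equivariant when $b\in C_q$ acts on $E_{q_i}$ as $b^{q/q_i}$. Their composite induces a map $\Phi\colon M_q\to M_r$ that is the identity on $S$.

Let $f\colon A\to M_q$ be a partial map. By (F2), the pullback of $E_q\to M_q$ along $f$ is isomorphic to $P|A$ for some principal $C_q$-bundle $P$ over $X$. So $f$ is covered by an equivariant map $f_0\colon P|A\to E_q$. Choose $B_0,\dots,B_n$ for $P$ as in (F3), and put $A_0=A$ and $A_{i+1}=A_i\cup B_i$.

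Suppose that an equivariant map $f_i\colon P|A_i\to E_{q_i}$ has been constructed, where $i\le n$. Let $s$ be a section of $P$ over $B_i$. The map

$$\psi_if_is\colon A_i\cap B_i\to E_{q_{i+1}}$$

is null-homotopic because $\psi_i$ is. By (F1) it extends to a map $h\colon B_i\to E_{q_{i+1}}$. Define $f_{i+1}\colon P|A_{i+1}\to E_{q_{i+1}}$ by

$$f_{i+1}=\psi_if_i\ \text{ on }P|A_i,\qquad f_{i+1}(b\cdot s(x))=b\cdot h(x)\quad(x\in B_i,\ b\in C_q).$$

By equivariance the two formulas agree over $A_i\cap B_i$. Hence $f_{i+1}$ is continuous and equivariant.

Since $A_{n+1}=X$, we end with an equivariant map $f_{n+1}\colon P\to E_r$ extending $\psi_n\cdots\psi_0f_0$. On orbit spaces it gives a map $X\to M_r$ extending $\Phi f$. ∎

## 4. Maps that lift to the universal cover

From now on write $M=M_m$, $E=E_m$, $\chi=\chi_m$ and $p=p_m$.

**Lemma 3.** *For every partial map $g\colon A\to E$, the map $pg\colon A\to M$ extends.*

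*Proof.* The circle acts on $M$ by the rotations $R_\lambda\chi(z)=\chi(\lambda z)$, $|\lambda|=1$. They fix the centre $o=\chi(0)$. Let

$$\Gamma=\{\chi(ta):0\le t\le 1,\ a\in C_m\}\subset M .$$

This is a graph with $m$ edges, each joining $o$ to $1\in S$. Define $w\colon E\to D$ and $\gamma\colon E\to\Gamma$ by

$$w[z,a]=z,\qquad \gamma[z,a]=\chi(|z|a).$$

The map $\gamma$ is well defined because $\chi(a)=1$ for all $a\in C_m$. We have the polar decomposition

$$p=R_{w/|w|}\,\gamma\ \text{ where } w\ne0,\qquad p=\gamma=o\ \text{ where } w=0. \tag{1}$$

We extend the two factors separately. By Tietze's theorem, $wg$ extends to a map $W\colon X\to\mathbb C$. Let $Z=W^{-1}(0)$. By (1), $\gamma g=o$ on $A\cap Z$. So $\gamma g$ on $A$ and the constant $o$ on $Z$ together define a partial map $A\cup Z\to\Gamma\subset M$.

By cellular approximation, the inclusion of the graph $\Gamma$ in $M$ is homotopic to a map into $S$. Proposition 2(b) and (F1) therefore extend this partial map to a map $G\colon X\to M$. Put

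$$F(x)=\begin{cases}R_{W(x)/|W(x)|}\,G(x),&x\notin Z,\\ o,&x\in Z.\end{cases}$$

The function $F$ is continuous on the open set $X\setminus Z$. It is continuous at points of $Z$ because $G=o$ there and $o$ has arbitrarily small rotation-invariant neighbourhoods. By (1), $F=pg$ on $A$. ∎

## 5. Proof of the theorem

Let $f\colon A\to M$ be a partial map.

**Cutting $X$ in two.** Define $\rho\colon M\to[0,1]$ by $\rho(\chi(z))=|z|$. By Tietze's theorem, extend $\rho f$ to $\beta\colon X\to[0,1]$. Put

$$X_+=\{\beta\ge\tfrac12\},\qquad X_-=\{\beta\le\tfrac12\},\qquad N=X_+\cap X_-,\qquad A_\pm=A\cap X_\pm .$$

As $t$ runs from $1$ to $\frac12$, the maps $\chi(z)\mapsto\chi\big(z/\max\{|z|,t\}\big)$ form a homotopy starting at the identity of $M$. Its final map sends $\{\rho\ge\frac12\}$ into $S$, and sends $\chi(z)$ to $\chi(2z)$ for $|z|\le\frac12$. By (F1) we may replace $f$ by its composite with this final map, keeping the sets just defined. Since $\chi$ embeds the disc $\{|z|\le\frac12\}$, we then have

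$$f(A_+)\subset S,\qquad f|A_-=\chi u$$

for a map $u\colon A_-\to D$ with $u(A\cap N)\subset S$. In particular, $f(x)=u(x)^m$ for $x\in A\cap N$.

**Extending over $X_+$.** Take $q$ and $\Phi\colon M_q\to M$ from Proposition 2(a) with $r=m$. By Proposition 2(b) with $r=q$, the restriction of $u$ to $A\cap N$ extends to a map

$$v\colon N\to M_q .$$

Define $\mu\colon M_q\to M_q$ by $\mu(\chi_q(z))=\chi_q(z^m)$. On $S$ this is the $m$-th power map, so $\mu v=f$ on $A\cap N$. Thus $\mu v$ on $N$ and $f$ on $A_+$ define a partial map $N\cup A_+\to M_q$. Its composite with $\Phi$ extends, by the choice of $\Phi$. Since $\Phi$ is the identity on $S$, restricting the extension gives $F_+\colon X_+\to M$ with

$$F_+=f\ \text{ on }A_+,\qquad F_+=\Phi\mu v\ \text{ on }N .$$

**Extending over $X_-$.** Let $Y=M_q\cup_S D$, where the new disc is attached by the identity of $S$. The space $Y$ is simply connected, because $S$ generates $\pi_1(M_q)$.

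The maps $\Phi\mu\colon M_q\to M$ and $\chi\colon D\to M$ both equal $z\mapsto z^m$ on $S$. They therefore define a map $Y\to M$, and this map lifts to $E$. The maps $v\colon N\to M_q$ and $u\colon A_-\to D$ agree on $A\cap N$, so they define a partial map $N\cup A_-\to Y$.

The composite $N\cup A_-\to Y\to M$ thus lifts to $E$, and it extends by Lemma 3. Restricting the extension gives $F_-\colon X_-\to M$ with

$$F_-=\chi u=f\ \text{ on }A_-,\qquad F_-=\Phi\mu v\ \text{ on }N .$$

The maps $F_+$ and $F_-$ agree on $N=X_+\cap X_-$. Together they form a map $X\to M$ extending $f$. ∎
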